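\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bE}{\mathbb{E}}\newcommand{\bP}{\mathbb{P}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}\newcommand{\bX}{\mathbb{X}}\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bU}{\mathbb{U}}\newcommand{\bI}{\mathbb{I}}
\newcommand{\tU}{\widetilde{\mathbb{U}}}\newcommand{\rw}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}\newcommand{\rE}{\mathbf{E}}
\newcommand{\G}{\mathscr{G}}\newcommand{\D}{\mathscr{D}}
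\newcommand{\cO}{\mathcal{O}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\fd}{\mathfrak{d}}\newcommand{\sg}{\mathsf{g}}\newcommand{\Lip}{\mathrm{Lip}}

\title{Random controlled rough paths:\\ a chain rule without loss of integrability, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delarue and Salkeld proved that random controlled rough paths can be composed with a smooth function of a point and a probability measure. Each composition divides the integrability exponent by a factor of the order of the inverse H\"older exponent. We show that this loss is unavoidable in their spaces, and that it disappears in an intermediate scale of spaces, for every H\"older exponent and every order of expansion.

When tagged and untagged particles have the same regularity and the order is at most one, we determine exactly which functions act boundedly. No differentiability is assumed in the converse: the iterated Lions derivatives are recovered from the action. The moment condition is optimal. We also prove a Lipschitz estimate without loss, and deduce that the Picard map of a rough McKean--Vlasov equation preserves a single space defined by finitely many moments.
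\end{abstract}

\noindent{\bf Keywords:} random controlled rough paths, Lions derivatives, composition operators

\noindent{\bf MSC2020:} Primary 60L30; Secondary 60L20, 47H30, 46G05

\tableofcontents

\section{Introduction}

This paper is about the chain rule that underlies the pathwise study of the equation
\begin{equation}\label{eq:mkv}
dX_t=f\big(X_t,\cL(X_t)\big)\,dW_t ,
\end{equation}
where $W$ is a random signal of low regularity and $\cL$ denotes the law.

\subsection{A short review of rough mean-field equations}

In Gubinelli's approach \cite{Gub04,Gub10} to rough paths \cite{Lyo98}, an equation is solved in a space of controlled paths that is preserved by integration and by composition. Cass and Lyons \cite{CL15} treated mean-field equations in which the law enters the drift. Bailleul, Catellier and Delarue \cite{BCD20,BCD21} introduced random controlled paths in order to solve \eqref{eq:mkv} for H\"older exponents above $1/3$. In the same range, Friz, Hocquet and L\^e \cite{FHL25} handle a rough common noise, and Ba\"eza and Catellier \cite{BC26} solve \eqref{eq:mkv} in short time for Gaussian signals, without using iterated integrals between independent copies.

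For arbitrary exponents, Delarue and Salkeld \cite{DS21,DS22} developed probabilistic rough paths and random controlled rough paths (RCRPs). Both are indexed by Lions forests, and their calculus rests on Lions--Taylor expansions; see also \cite{Sal23}.

\subsection{Composition and the loss of integrability}

Let $\alpha$ and $\beta$ be the regularities of the tagged and untagged particles, let $\gamma$ be the order of the expansion, and put $n=\lceil\gamma/\alpha\rceil-1$. The central result of \cite{DS22} is its Theorem 4.11. It assumes that $f\in C_b^{n,(n)}$, that is, the iterated Lions derivatives of orders $1$ to $n$ are bounded and Lipschitz for the $1$-Wasserstein distance. If $\bX,\bY$ are RCRPs with integrability exponent $p$ and traces $x,y$, it gives an RCRP with trace
\begin{equation}\label{eq:trace}
z_t(\omega_0)=f\big(x_t(\omega_0),\cL(y_t)\big)
\end{equation}
and exponent $p/(n+1)$. For differences the exponent is $p/(n+2)$ \cite[Theorem 5.6]{DS22}.

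The output therefore lies in a larger space than the input, and finitely many moments allow only finitely many Picard iterations. Moreover, \cite[Remarks 2.5 and 2.6]{DS22} point out that the hypotheses on $f$ are restrictive, without identifying the right ones.

\subsection{Contributions of this paper}

We keep the probabilistic rough paths and the remainders of \cite{DS22}, but ask each coefficient for an integrability adapted to the size of its forest. This gives spaces $\D_r^\gamma$ that lie between the two spaces $\cD^{\gamma,p,q}$ of the theorem above:
\begin{equation}\label{eq:between}
\cD^{\gamma,\,r/\alpha,\,q}\subset\D^\gamma_r\subset\cD^{\gamma,\,r/\gamma,\,q}.
\end{equation}
We prove the following.
\begin{enumerate}
\item \emph{No loss} (Theorem \ref{thm:main}). For all $0<\alpha\le\beta\le\gamma\le r$, composition maps $\D_r^\gamma\times\D_r^\gamma$ into $\D^\gamma_r$. The function belongs to a class $\Lip^\gamma_{r,0}$ that contains $C_b^{n,(n)}$. It needs regularity $\gamma/\alpha$ in space and $\gamma/\beta$ in the measure, and its derivatives need only exist almost everywhere on the support. Derivatives that are bounded only in $L^{1/c}$, for instance in $L^2$, are also allowed. They add $c$ to each reciprocal exponent.
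\item \emph{The converse} (Theorem \ref{thm:conv}). For $\alpha=\beta<\gamma\le1$, an arbitrary function acts boundedly if and only if it belongs to our class. The moment condition $r\ge\gamma$ is optimal, and so is the loss in the spaces of \cite{DS22} (Proposition \ref{prop:opt}).
\item \emph{The Picard map} (Theorem \ref{thm:picard}). For any $\gamma>1-\alpha$ and $r\ge\gamma+\alpha$, the Picard map of \eqref{eq:mkv} sends $\D_r^{\gamma+\alpha}$ into itself.
\item \emph{Stability} (Theorem \ref{thm:stab}). With one more derivative, composition is Lipschitz on bounded sets, and distances are measured with the same exponents before and after composition.
\end{enumerate}
We do not prove the converse for $\beta>\alpha$ or $\gamma>1$, and we do not address uniqueness for \eqref{eq:mkv}.

The main step is to write each remainder in two ways. One has terms that are more integrable than needed but not regular enough, and the other has the opposite defect. We interpolate between the two pointwise, \emph{before} taking the expectations over the untagged particles. This is why no moments beyond $r=\gamma$ are needed.

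The interpolation is in the spirit of the Gagliardo--Nirenberg--Moser estimates \cite{Mos66}. Exponents that depend on the level appear in Besov rough path analysis \cite{FS22}. The algebraic outline of the chain rule follows \cite[Section 4.2]{Hai14} and \cite{DS22}, and our classes imitate Stein's Lipschitz classes \cite[Chapter VI]{Ste70}. The converse borrows the idea that a truly rough signal determines Gubinelli derivatives \cite[Chapter 6]{FH20}.

\subsection{Organisation}

Section \ref{sec:taylor} introduces the classes of functions. Section \ref{sec:prp} recalls probabilistic rough paths in a form suited to our computations. Section \ref{sec:rcrp} states and proves the results on composition and integration. Section \ref{sec:stab} deals with stability.

\subsection{Notations}

The space $(\Omega,\mathcal F,\bP)$ is standard and atomless. Variables $\omega_j,\omega_h$ with different indices are independent, and $\bE^j$ integrates $\omega_j$. For $b\ge0$, $\|\cdot\|_{(b)}$ is the norm of $L^{1/b}$, a quasi-norm if $b>1$. Probability measures on $\bR^e$ with a finite $p$-th moment form the set $\cP_p$. The signal has dimension $d$ and time runs over $[0,1]$. Unless stated otherwise,
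\begin{equation}\label{eq:standing}
0<\alpha\le\beta\le\gamma\le r<\infty,\qquad 0\le c\le1-\gamma/r .
\end{equation}
Constants $C$ depend only on $\alpha,\beta,\gamma,d,e$. We write $\chi(z)=z/\max(1,|z|)$ for the projection on the unit ball of $\bR^e$, which is $1$-Lipschitz. Vector-valued objects are treated componentwise.

\section{Taylor expansions over the Wasserstein space}\label{sec:taylor}

\subsection{Lions polynomials}

A \emph{multi-index} is a sequence $k=(k_0;k_1,\dots,k_m)$ in $\bN_0^e$, with $m\ge0$ and $k_j\ne0$ for $j\ge1$. We call $m$ its number of free variables and set
\[
\G[k]=\alpha|k_0|+\beta\sum_{j\ge1}|k_j|,\qquad k!=m!\prod_{j\ge0}k_j!\,.
\]
For $v=(\xi,\eta)$ in $\cV=\bR^e\times L^\infty(\Omega;\bR^e)$, put $v^k=\xi^{k_0}\prod_{j\ge1}\eta(\omega_j)^{k_j}$. A \emph{Lions polynomial} is a finite sum
\[
P(v)=\sum_k\frac1{k!}\,\bE^{1,\dots,m}\big[P_k\,v^k\big].
\]
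Its kernels $P_k\in L^1(\Omega^m)$ are taken symmetric under permutations of the pairs $(k_j,\omega_j)$, $j\ge1$.

An \emph{increment} of $k$ is a sequence $l=(l_0,\dots,l_m;l_{m+1},\dots,l_{m+m'})$ whose last $m'$ entries are non-zero. Then $k+l$ is a multi-index with $m+m'$ free variables. We define $\G[l]$ and $v^l$ as above, set $l!=m'!\prod_j l_j!$, and let $\bE'$ integrate the $m'$ new variables. By symmetry of the kernels,
\begin{equation}\label{eq:binom}
\sum_{k,l}\frac1{k!\,l!}\,\bE\big[P_{k+l}\,\delta^lv^k\big]
=\sum_{k}\frac1{k!}\sum_{l\le k}\binom kl\bE\big[P_k\,\delta^lv^{k-l}\big]=P(\delta+v),
\end{equation}
where $\binom kl=\prod_j\binom{k_j}{l_j}$. Indeed, in the middle sum one chooses which free variables carry a factor $v$. The first equality holds separately for each value of the gradings of the powers of $\delta$ and $v$. In particular, $P(\delta+\cdot)$ has kernels $\sum_l\bE'[P_{k+l}\delta^l]/l!$.

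\begin{lemma}\label{lem:unique}
A Lions polynomial determines its kernels.
\end{lemma}

\begin{proof}
Suppose $P=0$. The powers of $\xi$ separate the values of $k_0$, so fix $k_0$. Let $m$ be the largest number of free variables of a non-zero kernel. Take $\eta=\sum_{j=1}^mz_j1_{B_j}$ with disjoint sets $B_j$. If all $k_j\neq0$, the coefficient of $z_1^{k_1}\cdots z_m^{k_m}$ is a positive multiple of $\int_{B_1\times\dots\times B_m}P_k$. These integrals thus vanish. Since $\Omega$ is standard and atomless, $P_k=0$ almost everywhere, which contradicts the choice of $m$.
\end{proof}

\subsection{The admissible functions}

For $u=(x,y)\in\bR^e\times L^{r/\gamma}(\Omega;\bR^e)$ we write $f(u)=f(x,\cL(y))$, and we apply $\chi$ to both components. Put $\langle z\rangle_b=\min(|z|^{1/b},|z|^{1/\gamma})$ and
\[
\fd(u,u')=\langle x'-x\rangle_\alpha+\big\|\langle y'-y\rangle_\beta\big\|_{L^r}.
\]
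Along an RCRP this gauge will be of order $|t-s|$. Given symmetric kernels $f_k(u)\in L^1(\Omega^m)$ for $\G[k]<\gamma$, with $f_0=f$, define for $0<\rho\le\gamma-\G[k]$
\begin{equation}\label{eq:R}
R_k^\rho(u,u')=f_k(u')-\sum_{\G[l]<\rho}\frac1{l!}\,\bE'\big[f_{k+l}(u)\,\chi(u'-u)^l\big].
\end{equation}

\begin{definition}\label{def:lip}
A function $f:\bR^e\times\cP_{r/\gamma}\to\bR$ belongs to $\Lip^\gamma_{r,c}$ if there are such kernels and a constant $M$ for which, whenever $\fd(u,u')\le1$,
\begin{equation}\label{eq:lip}
\|f_k(u)\|_{(c)}\le M\quad(k\ne0),\qquad
\|R_k^{\rho}(u,u')\|_{(c+\rho/r)}\le M\,\fd(u,u')^{\rho}\quad(\rho=\gamma-\G[k]).
\end{equation}
The least $M$ is denoted by $\|f\|$.
\end{definition}

The second bound extends to all $u,u'$, with $CM$ in place of $M$. For $k\ne0$ this follows from the first bound. For $k=0$, cut the segment from $u$ to $u'$ into $N=\lceil\fd^\gamma\rceil$ equal pieces. Each has gauge at most $N^{-1/\gamma}\fd\le1$, so $|f(u')-f(u)|\le CMN$. Note also that $x\mapsto f_k(x,y)$ is continuous in $L^1$, so that we may substitute a random variable for $x$.

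\subsection{Smooth functions}

Let $C_b^\gamma$ consist of the functions $f$ on $\bR^e\times\cP_1$ that have iterated derivatives $\partial_kf(x,\mu,v_1,\dots,v_m)$ for $\G[k]<\gamma$, subject to the bounds below. Differentiating in $x$ or $v_j$ raises $k_0$ or $k_j$, and a Lions derivative appends a free variable. These are the components of the derivatives of \cite[Definition 2.14]{DS22}, whose order is irrelevant by Schwarz's theorem \cite[Theorem 2.18]{DS22}.

We require $\partial_kf$ to be bounded for $k\ne0$. With $\sigma=\gamma-\G[k]$, we also require every $\partial_kf$ to be H\"older of exponent $\min(1,\sigma/\alpha)$ in $x$, and of exponent $\min(1,\sigma/\beta)$ in $(\mu,v_1,\dots,v_m)$, using the $1$-Wasserstein distance. The norm is the largest of these bounds. The kernels are
\[
f_k(u)=\partial_kf\big(x,\cL(y),y(\omega_1),\dots,y(\omega_m)\big).
\]
Extending functions from $\cP_2$ to $\cP_1$ by continuity, we have $C_b^{n,(n)}\subset C_b^\gamma$.

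\begin{lemma}\label{lem:smooth}
Let $f\in C_b^\gamma$ have norm at most $1$, and let $0<\rho\le\gamma-\G[k]$. If $k=0$, assume that $|f|\le1$ or, for (a), that $\rho=\gamma$.
\begin{enumerate}
\item[(a)] If $\delta=(\xi,\eta)$ with $|\xi|,|\eta|\le1$, then $|R_k^\rho(u,u+\delta)|\le CN^\rho$, where
\[
N=|\xi|^{1/\alpha}+\sum_{j=1}^m|\eta(\omega_j)|^{1/\beta}+\big\||\eta|^{1/\beta}\big\|_{L^r}.
\]
\item[(b)] If $g=(g_0,g_1)\in\bR^e\times L^1$, then
\[
|f_k(u+g)-f_k(u)|\le C\Big(1_{g_0\ne0}+\sum_{j=1}^m1_{g_1(\omega_j)\ne0}+\min(1,\|g_1\|_{L^1})^{\rho/\gamma}\Big).
\]
\end{enumerate}
Moreover, $C_b^\gamma\subset\Lip^\gamma_{r,0}$ for all $r\ge\gamma$.
\end{lemma}

\begin{proof}
A bounded H\"older function is H\"older of every smaller exponent. This gives (b), because $\rho/\gamma\le\min(1,\rho/\beta)$.

For (a), let $J$ be the largest integer with $\beta J<\rho$. The $i$-th Taylor coefficient of $\lambda\mapsto f_k(x+\xi,y+\lambda\eta)$ is the sum of $\bE'[f_{k+l}\delta^l]/l!$ over the $l$ with $l_0=0$ and $\G[l]=\beta i$. For $i=J$ these derivatives of $f$ are H\"older of exponent $\rho/\beta-J$ in $(\mu,v)$. Since $\beta,\rho\le r$, the error in the expansion of degree $J$ is at most a finite sum of terms
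\[
C\,\bE'\Big[\Big(\|\eta\|_{L^1}+\sum_{j\le m+m'}|\eta(\omega_j)|\Big)^{\rho/\beta}\Big]\le CN^\rho .
\]
Now expand each $f_{k+l}(x+\xi,y)$ in $\xi$, keeping the degrees below $(\rho-\G[l])/\alpha$. The resulting error is at most $C|\xi|^{(\rho-\G[l])/\alpha}\,\bE'|\delta^l|\le CN^\rho$.

Finally, let $\fd=\fd(u,u')\le1$, $\delta=\chi(u'-u)$ and $g=u'-u-\delta$. Then $g_0=0$, and
\begin{equation}\label{eq:split}
R_k^\rho(u,u')=R_k^\rho(u,u+\delta)+f_k(u')-f_k(u'-g).
\end{equation}
We have $\|N\|_{L^r}\le C\fd$, $\|1_{g_1\ne0}\|_{L^r}\le\fd$ and $\|g_1\|_{L^{r/\gamma}}\le\fd^\gamma$. So \eqref{eq:lip} follows from (a) and (b). For $k=0$ we use the Lipschitz continuity of $f$ instead of (b).
\end{proof}

\begin{example}\rm
Let $f(\mu)=\phi(\int|v|^2d\mu)$ with $\phi\in C_c^\infty(\bR)$. Its Lions derivative is in general unbounded, so \cite{DS22} does not apply. The kernels
\[
f_k(y)=\phi^{(m)}(\bE|y|^2)\prod_{j=1}^m(\partial^{k_j}|\cdot|^2)(y(\omega_j)),\qquad k_0=0,
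\]
are bounded maps from $L^2(\Omega)$ to $L^2(\Omega^m)$ with bounded derivatives of all orders. If $r\ge2\gamma$, the second components of $\delta$ and $g$ in \eqref{eq:split} have $L^2$ norms at most $\fd^\beta$ and $\fd^\gamma$. Taylor's formula in $L^2$ then gives $f\in\Lip^\gamma_{r,1/2}$.
\end{example}

\section{Probabilistic rough paths}\label{sec:prp}

We recall the objects of \cite{DS21,DS22}. We allow several named particles, and we label vertices in order to avoid symmetry factors.

\subsection{Lions forests and jets}

Let $I\subset\bN_0$ be finite. Consider a finite rooted forest with vertices decorated by $\{1,\dots,d\}$. Its vertex set is divided into \emph{named} hyperedges $h_i$, $i\in I$, which may be empty, and non-empty \emph{anonymous} hyperedges. A vertex is \emph{extremal} if it is a root or if its parent lies in another hyperedge.

We call such a structure $T$ an \emph{$I$-forest} if the extremal vertices of each named hyperedge are roots, and those of each anonymous hyperedge are either all roots or all children of one vertex. The $\{0\}$-forests are the Lions forests of \cite[Definition 3.1]{DS22}. We write $H^T$ for the set of anonymous hyperedges, $|T|$ for the number of vertices, $\one$ for the empty forest, and
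\[
\G[T]=\alpha|h_0|+\beta\big(|T|-|h_0|\big).
\]
A \emph{tagged tree} is a connected Lions forest whose root lies in $h_0$. Each tagged tree has the form $\lfloor T\rfloor_i$, obtained by grafting a Lions forest $T$ on a new root in $h_0$ with decoration $i$. The operation $\cE$ makes $h_0$ anonymous.

A \emph{trunk} of $T$ is a set $V$ of vertices that is closed under taking parents. The induced structures $T|_V$ and $T|_{V^c}$ are again $I$-forests. Every connected component of an $I$-forest becomes a tagged tree when the hyperedge of its root is named $0$.

An \emph{$I$-jet} $A$ assigns to each $I$-forest $T$ a measurable function $A[T]$ of $(\omega_i)_{i\in I}$ and $(\omega_h)_{h\in H^T}$. The assignment is compatible with isomorphisms and vanishes outside finitely many isomorphism classes. We set $A[T]=0$ if $T$ is not an $I$-forest. An $I$-jet is also an $I'$-jet for $I\subset I'$, and a function of the named variables is a jet supported on $\one$. We write $\Pi A$ for the restriction of $A$ to $\G[T]<\gamma$.

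Jets form a commutative algebra for the product
\[
(AB)[T]=\sum_VA[T|_V]\,B[T|_{V^c}],
\]
where $V$ runs over the unions of connected components that split no anonymous hyperedge. For $j\in I$ we define the $(I\setminus\{j\})$-jet
\[
(\rE_jA)[T]=\bE^j\big[A[T]\big]+\sum_{h\in H^T}A[T^{h\to j}]\big|_{\omega_j=\omega_h}.
\]
In the first term $h_j$ is empty; this is the ghost hyperedge of \cite{DS22}. In the second, $h$ receives the name $j$. The operators $\rE_j$ commute with each other, and they preserve the grading when $j\ge1$.

\subsection{Graded norms}

Let $A=(A_{s,t})_{s<t}$ be a family of functions of $\omega_0$ and of finitely many other variables. We let $\|A\|_{b,\rho}$ be the infimum of $\|\Lambda\|_{(b)}$ over all random variables $\Lambda$ such that, for each $s<t$,
\[
\|A_{s,t}(\omega_0,\cdot)\|_{(b)}\le\Lambda(\omega_0)\,|t-s|^\rho\qquad\text{almost surely.}
\]
After passing to continuous modifications, these are the norms of \cite{DS22}. Quantities that depend on a single time are included, with $\rho=0$.

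Fix a function $\nu$ on tagged trees and extend it additively over connected components. We assume that, for tagged trees $\tau$ and trunks $V$,
\begin{equation}\label{eq:nu}
0\le\nu[\tau]\le\G[\tau]/r,\qquad \nu[\tau]\ge\nu[\tau|_V]+\nu[\tau|_{V^c}].
\end{equation}
In the notation of \cite{DS22}, $\nu=1/q$. Every dual pair $(p,q)$ of that paper satisfies \eqref{eq:nu} with $r=\alpha p[\one]$. The basic example is $\nu[T]=|T|/q$ for a number $q\ge r/\alpha$. We put
\[
\pi[T]=\G[T]/r-\nu[T]\ge0 .
\]
To keep track of the constants we also fix two scales, $K\ge1$ and $L>0$.

\subsection{Probabilistic rough paths and re-expansion}

A \emph{character} $g$ assigns a function $g[\tau](\omega_0,\omega_{H^\tau})$ to each tagged tree. For an $I$-forest $T$, $g[T]$ is the product over the components of $T$, each being evaluated with the variable of its root hyperedge in place of $\omega_0$. This is the McKean--Vlasov property of \cite{DS22}. The convolution product is $(g*g')[T]=\sum_Vg[T|_{V^c}]\,g'[T|_V]$, where $V$ runs over trunks.

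\begin{definition}
A probabilistic rough path of order $\gamma$ is a family of characters $\rw_{s,t}$, defined on the tagged trees with $\G[\tau]<\gamma$, such that $\rw_{s,t}*\rw_{t,t'}=\rw_{s,t'}$ and
\[
\|\rw\|=\max_{\tau}\ \max_{T\in\{\tau,\cE[\tau]\}}(K/L)^{\G[T]}\,\|\rw[T]\|_{\nu[T],\G[T]}<\infty .
\]
\end{definition}

The bound on $\cE[\tau]$ is imposed even when $\G[\cE[\tau]]\ge\gamma$, since the proofs in \cite{DS22} also use it. If $\|\rw\|\le1$, H\"older's inequality gives $\|\rw[T]\|_{\nu[T],\G[T]}\le(L/K)^{\G[T]}$ for every forest $T$ built from these trees.

For a character $g$ and a jet $A$, set
\begin{equation}\label{eq:Gamma}
(\Gamma_gA)[S]=\sum_{i\ge0}\frac1{i!}\sum_T\bE^{\rm new}\big[A[T]\;g[T|_{[i]}]\big].
\end{equation}
Here $T$ runs over the $I$-forests obtained by adding the vertices $[i]=\{1,\dots,i\}$ to $S$ in such a way that $S$ is a trunk. The expectation integrates the anonymous hyperedges contained in $[i]$. We write $\langle A,g\rangle=(\Gamma_gA)[\one]$, and $\Gamma=\Gamma_{s,t}$ when $g=\rw_{s,t}$.

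\begin{lemma}\label{lem:alg}
The operator $\Gamma_g$ fixes the jets supported on $\one$ and commutes with changes of names. When the integrals converge absolutely,
\[
\Gamma_g(AB)=(\Gamma_gA)(\Gamma_gB),\qquad\Gamma_g\rE_j=\rE_j\Gamma_g,\qquad
\langle\Gamma_gA,g'\rangle=\langle A,g*g'\rangle .
\]
\end{lemma}

\begin{proof}
The first sentence is immediate, because $g[T]$ does not depend on which hyperedges are named.

A term of $\Gamma_g(AB)[S]$ is an extension $T$ of $S$ together with a splitting of $T$. This amounts to a splitting of $S$, a splitting of $[i]$ into sets of sizes $i_1,i_2$, and an extension of each part of $S$. There are $i!/(i_1!\,i_2!)$ splittings of $[i]$. The character factorises, and so does the expectation, since the two parts share no anonymous hyperedge. This proves the first identity.

In $(\Gamma_g\rE_jA)[S]$, the terms in which the hyperedge receiving the name $j$ meets $S$ give the second part of $(\rE_j\Gamma_gA)[S]$. In the other terms this hyperedge is empty or contained in $[i]$. Its variable is then integrated, and we get the first part.

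Both sides of the last identity equal $\sum_i\frac1{i!}\sum_{T}\sum_V\bE\big[A[T]\,g[T|_{V^c}]\,g'[T|_V]\big]$, with $T$ a forest on $[i]$ and $V$ a trunk.
\end{proof}

\section{Random controlled rough paths}\label{sec:rcrp}

\subsection{Definition of the spaces}

For a forest $T$ and $\rho\ge0$, set
\[
|A|_{c;T,\rho}=K^{-\G[T]}L^{-\rho}\,\|A\|_{c+\pi[T]+\rho/r,\ \rho}.
\]

\begin{definition}
The space $\D^\gamma_{r,c}$ consists of the families $(\bU_t)$ of $\{0\}$-jets supported on $\G[T]<\gamma$, with $\|\bU_0[\one]\|_{(c+\gamma/r)}<\infty$ and
\[
\|\bU\|_c=\max_{T\ne\one}|\bU[T]|_{c;T,0}\ \vee\ \max_T|\bU^\sharp[T]|_{c;T,\gamma-\G[T]}<\infty,
\qquad \bU^\sharp_{s,t}=\bU_t-\Gamma_{s,t}\bU_s .
\]
The \emph{trace} of $\bU$ is $\bU_t[\one]$. We write $\D_r^\gamma=\D^\gamma_{r,0}$.
\end{definition}

The space does not depend on $K$ and $L$. For $c=0$, the norms of finitely many paths, and that of $\rw$, become at most $1$ if we choose $K$ and then $L$ large enough.

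Dividing each coefficient by the number of automorphisms of its forest turns $\bU^\sharp$ into the remainder of \cite[Definition 4.1]{DS22}, with symmetric coefficients. The only difference lies in the reciprocal integrability exponents, where $p=p[\one]$:
\[
\begin{array}{c|cc}
&\text{coefficient at }T&\text{remainder at }T\\\hline
\cD^{\gamma,p,q}\text{ of \cite{DS22}}&1/p-\nu[T]&1/p-\nu[T]\\
\D^\gamma_r&\G[T]/r-\nu[T]&\gamma/r-\nu[T]
\end{array}
\]
Since $\alpha\le\G[T]<\gamma$ for $T\ne\one$, this gives \eqref{eq:between} whenever the outer spaces are defined.

\subsection{Operations on random controlled rough paths}\label{sec:ops}

Let $\bX,\bY$ be $\bR^e$-valued, with traces $x,y$, and put $u_t=(x_t(\omega_0),y_t)$. Let $\bU^0=\bX$. For $j\ge1$, let $\bU^j$ be the copy of $\bY$ in which the name $0$ is replaced by $j$; all its vertices then have weight $\beta$. Let $\tU^{j}$ be the restriction of $\bU^j$ to $0<\G[T]<\gamma$. For a multi-index $k$, write $\tU^{k}=\prod_j(\tU^{j})^{k_j}$ and $\rE=\rE_1\cdots\rE_m$. The composition is
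\begin{equation}\label{eq:Z}
\bZ_t=f(\bX,\bY)_t=\sum_{\G[k]<\gamma}\frac1{k!}\,\rE\big(f_k(u_t)\,\Pi\tU_t^{k}\big).
\end{equation}
Its trace is \eqref{eq:trace}. For smooth $f$ this is the formula of \cite[Theorem 4.11]{DS22}, with equal derivatives collected.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing} and \eqref{eq:nu}. Let $f\in\Lip^\gamma_{r,c}$ and $\bX,\bY\in\D_r^\gamma$. Then $f(\bX,\bY)\in\D^\gamma_{r,c}$. If $\|\rw\|,\|\bX\|_0,\|\bY\|_0\le1$, then
\[
\|f(\bX,\bY)\|_c\le C\|f\| ,
\]
with $C$ independent of $K$ and $L$. In particular, $\D_r^\gamma$ is closed under composition with $\Lip^\gamma_{r,0}$.
\end{theorem}

\begin{remark}\rm
Let $\bX,\bY$ lie in the spaces of \cite{DS22} with exponents $p_x,p_y$, and let $p=p_x\wedge p_y\ge\gamma/\alpha$. Taking $r=\alpha p$ in \eqref{eq:between}, we recover the closedness statement of \cite[Theorem 4.11]{DS22}, with exponent $p\alpha/\gamma\ge p/(n+1)$.

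That theorem is stated with $p_x$ alone and with any $\beta>0$, but both of our conventions are needed for \eqref{eq:Z}. Take $f=\int v\,d\mu$ and let $\bullet$ be a tagged vertex. If $\bY[\cE[\bullet]]=0$, then $\bZ[\cE[\bullet]](\omega_0,\omega_1)=\bY[\bullet](\omega_1)$. This coefficient is no more integrable than $\bY[\bullet]$. Its remainder is in general only of order $\gamma-\alpha$, whereas order $\gamma-\beta$ is required. On the other hand, a value $\beta>\gamma$ can be lowered to $\gamma$ without changing the forests in the expansion.
\end{remark}

We say that an arbitrary function $f:\bR^e\times\cP_{r/\gamma}\to\bR$ \emph{acts boundedly} if the following holds, with $K=L=1$. For each $M$ there is $M'$ such that, whenever $\|\rw\|,\|\bX\|_0,\|\bY\|_0\le M$, some $\bZ\in\D^\gamma_{r,c}$ has trace \eqref{eq:trace} and satisfies $\|\bZ\|_c\le M'$. Nothing is assumed about the form of $\bZ$. The bound is uniform in the initial values of the traces.

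\begin{theorem}\label{thm:conv}
Let $\alpha=\beta<\gamma\le1$ and $d\ge2e$. The following are equivalent.
\begin{enumerate}
\item[(i)] $f\in\Lip^\gamma_{r,c}$.
\item[(ii)] $f$ acts boundedly for every $\nu$ satisfying \eqref{eq:nu}.
\item[(iii)] $f$ acts boundedly for $\nu=\G/r$.
\end{enumerate}
\end{theorem}

The order used in \cite{DS22} always satisfies $\gamma\le1$. Taking $c=0$, we see that uniformly bounded Lions derivatives are necessary for a bounded action without loss.

\begin{proposition}\label{prop:opt}
Let $\alpha=\beta<\gamma\le1$ and $\theta=\gamma/\alpha$.
\begin{enumerate}
\item[(i)] Let $(p,q)$ be a dual pair with $q[T]=q/|T|$, and let $p'>p/\theta$. There are $\rw$ and $\bX\in\cD^{\gamma,p,q}$ such that $\sin(x_t)$ is not the trace of any element of $\cD^{\gamma,p',q}$.
\item[(ii)] Let $r<\gamma$ and $\nu=\G/r$. There are a signal $w$ whose lift satisfies $\|\rw\|<\infty$ and a function $\phi\in C_b^\infty$ such that $\bE[\phi(w_t)]$ has no controlled expansion of order $\gamma$ at time $0$.
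\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:picard}
Let $\gamma'=\gamma+\alpha>1$, $r\ge\gamma'$ and $\nu[T]=|T|/q$ with $q\ge r/\alpha$. Let $\rw$ have order $\gamma'$, let $\xi\in L^{r/\gamma'}$, and let $f\in C_b^\gamma$ be bounded with values in $\bR^{e\times d}$. Then
\[
\bX\longmapsto\xi+\int_0^\cdot f(\bX,\bX)\,d\rw
\]
maps $\D_r^{\gamma'}$ into itself, and bounded sets into bounded sets.
\end{theorem}

For $\alpha=\beta$ and $q=r/\alpha$, this asks for just over $1/\alpha-1$ derivatives of $f$ and just over $1/\alpha$ moments of the homogeneous norm of the signal. The proofs are given in Section \ref{sec:proofs}.

\subsection{Orders and interpolation}

From now on $\|\rw\|\le1$. We write $A\in\cO_c(T,\rho)$ if $|A|_{c;T,\rho}\le C$, and we call $\rho$ the \emph{order} of $A$. A term of higher order is more regular and less integrable.

\begin{lemma}\label{lem:rules}
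\begin{enumerate}
\item[(i)] We have $\cO_c(T,\rho)\,\cO_0(T',\rho')\subset\cO_c(T\sqcup T',\rho+\rho')$. If $A\in\cO_0(\one,\rho)$, then $|A|^\lambda\in\cO_0(\one,\lambda\rho)$.
\item[(ii)] Integrating variables other than $\omega_0$ preserves $\cO_c(T,\rho)$ if $c+(\G[T]+\rho)/r\le1$.
\item[(iii)] If $A[T]\in\cO_c(T,0)$ and $c+\G[T]/r\le1$, the term of index $T$ in $(\Gamma A)[S]$ belongs to $\cO_c(S,\G[T]-\G[S])$.
\item[(iv)] Replacing the name $0$ by $j\ge1$ maps $\cO_c(T,\rho)$ into $\cO_c(T',\rho)$, where $T'$ is the renamed forest. The conclusion of (iii) holds for the renamed jet, with the new gradings, as soon as the original jet satisfies the hypothesis of (iii).
\item[(v)] Suppose that $|D|\le\sum_i|A_i|$ and $|D|\le\sum_j|B_j|$, with boundedly many terms $A_i\in\cO_c(T,\rho_i)$ and $B_j\in\cO_c(T,\rho_j')$. If $\rho_i\le\rho\le\rho'_j$ for all $i,j$, then $D\in\cO_c(T,\rho)$.
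\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is H\"older's inequality, since $\G$ and $\pi$ are additive. Part (ii) is Jensen's inequality.

In (iii), let $\Upsilon=T|_{[i]}$. By \eqref{eq:nu}, the reciprocal exponent of $A[T]\rw[\Upsilon]$ is
\[
c+\pi[T]+\nu[\Upsilon]\le c+\G[T]/r-\nu[S]=c+\pi[S]+\G[\Upsilon]/r .
\]
This is at most $1$, so we may take the expectation. The regularity is $\G[\Upsilon]$, and the constant is $CK^{\G[T]}(L/K)^{\G[\Upsilon]}=CK^{\G[S]}L^{\G[\Upsilon]}$.

For (iv), renaming does not increase $\|\cdot\|_{b,\rho}$, by Fubini's theorem. It preserves $\nu$ and does not decrease $\G$, and $K\ge1$. In the proof of (iii) we may take the expectation at the original exponent, and only then enlarge the reciprocal exponent.

For (v), write $\rho=(1-\lambda_{ij})\rho_i+\lambda_{ij}\rho_j'$. Pointwise,
\[
|D|\le\sum_{i,j}\min(|A_i|,|B_j|)\le\sum_{i,j}|A_i|^{1-\lambda_{ij}}|B_j|^{\lambda_{ij}} .
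\]
We conclude by H\"older's inequality, which is valid for all positive exponents.
\end{proof}

Let $\Delta^{j}=\bU^j_t[\one]-\bU^j_s[\one]$ and $\delta^{j}=\chi(\Delta^{j})$. Put $\alpha_0=\alpha$, $\alpha_j=\beta$ for $j\ge1$, and
\begin{equation}\label{eq:E}
E^{j}=\tU^{j}_t+\delta^{j}-\Gamma\tU^{j}_s .
\end{equation}
With $\delta=\chi(u_t-u_s)$, the notation $\delta^l$ of Section \ref{sec:taylor} stands for $\prod_j(\delta^{j})^{l_j}$. The next lemma allows inputs of an order $\gamma'\ge\gamma$, which is needed only for Theorem \ref{thm:picard}.

\begin{lemma}\label{lem:incr}
Let $\gamma'\in\{\gamma,\gamma+\alpha\}$ with $\gamma'\le r$. Let $\rw,\bX,\bY$ have order $\gamma'$ and norms at most $1$. Then, for $\G[T]<\gamma$,
\[
\delta^{j}\in\cO_0(\one,\alpha_j),\qquad E^{j}[T]\in\cO_0(T,\gamma-\G[T]),\qquad
\min\big(|\Delta^j|^{1/\alpha_j},|\Delta^j|^{1/\gamma'}\big)\in\cO_0(\one,1).
\]
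\end{lemma}

\begin{proof}
We drop the index $j$ from the jets. Expand $\Delta$ using the definition of $\bU^\sharp[\one]$. By Lemma \ref{lem:rules}(iii) and (iv), $\Delta$ is a sum of terms of orders at least $\alpha_j$. Estimating the same terms before renaming shows that it is also a sum of terms of orders at most $\gamma'$. The third claim now follows from (i) and (v). So does the first, because $|\delta|\le\min(1,|\Delta|)$.

By \eqref{eq:E}, $E[T]$ is a sum of terms of orders at most $\gamma-\G[T]$. Here $\delta$ is given order $0$. On the other hand, for $\G[T]<\gamma$,
\begin{equation}\label{eq:E2}
E[T]=\bU^\sharp[T]+\big(\Gamma(\bU_s-\Pi\bU_s)\big)[T]-(\Delta-\delta)\,1_{T=\one}.
\end{equation}
The first two parts consist of terms of orders at least $\gamma-\G[T]$. The last is bounded by $|\Delta|^{\gamma/\alpha_j}$, hence by terms of orders at least $\gamma$. We conclude by (v).
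\end{proof}

\subsection{Proof of the results in Section \ref{sec:ops}}\label{sec:proofs}

\subsubsection{Proof of Theorem \ref{thm:main}}

We may assume that $\|f\|\le1$ and that $\rw,\bX,\bY$ have norms at most $1$.

\emph{Step 1: the Taylor remainders.} Write $R_k^\rho=R_k^\rho(u_s,u_t)$. We claim that
\begin{equation}\label{eq:step1}
R_0^\gamma\in\cO_c(\one,\gamma),\qquad f_k(u_t)\in\cO_c(\one,0),\quad R_k^\rho\in\cO_c(\one,\rho)\quad(k\ne0,\ 0<\rho\le\gamma-\G[k]).
\end{equation}
By Lemma \ref{lem:incr}, $\fd(u_s,u_t)\le\Lambda(\omega_0)|t-s|$ with $\|\Lambda\|_{L^r}\le CL$. So \eqref{eq:lip} gives the claim for $f_k$ and for $\rho=\gamma-\G[k]$.

Now let $k\ne0$ and let $\rho$ be smaller. The term $\bE'[f_{k+l}(u_s)\delta^l]$ has order $\G[l]$. Thus \eqref{eq:R} writes $R_k^\rho$ as a sum of terms of orders below $\rho$. It is also the sum of $R_k^{\gamma-\G[k]}$ and of the terms with $\rho\le\G[l]<\gamma-\G[k]$. Lemma \ref{lem:rules}(v) gives \eqref{eq:step1}.

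\emph{Step 2: an identity for the remainder.} By Lemma \ref{lem:rules}(i) and (iv), $\tU_t^{k}[T]\in\cO_0(T,0)$. By (ii), $\bZ_t$ is well defined and $\bZ_t[T]\in\cO_c(T,0)$ for $T\ne\one$. The initial trace is in $L^{r/\gamma}$, since $f$ grows at most linearly in $x$.

Fix a Lions forest $S$ with $\rho=\gamma-\G[S]>0$. Only multi-indices with $\G[k]\le\G[S]$ contribute to $\bZ_t[S]$, and for these $\rho\le\gamma-\G[k]$. In \eqref{eq:Z}, substitute
\[
f_k(u_t)=R_k^\rho+\sum_{\G[l]<\rho}\frac1{l!}\,\bE'\big[f_{k+l}(u_s)\delta^l\big].
\]
We regroup the terms by the first equality in \eqref{eq:binom}. This is valid with $\tU_t$ and $\rE$ in place of $v$ and $\bE$, because $\rE_j$ is the ordinary expectation on jets with no vertex named $j$. By Lemma \ref{lem:alg},
\[
\Gamma\bZ_s=\sum_{\G[k]<\gamma}\frac1{k!}\,\rE\big(f_k(u_s)\,\Gamma\Pi\tU_s^{k}\big).
\]
The integrals converge absolutely, since all reciprocal exponents are at most $c+\gamma/r\le1$. Subtracting,
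\begin{equation}\label{eq:Zsharp}
\bZ^\sharp_{s,t}[S]=\sum_{\G[k]\le\G[S]}\frac1{k!}\,\rE\big(R_k^\rho\,\tU_t^{k}\big)[S]
+\sum_{0<\G[k]<\gamma}\frac1{k!}\,\rE\big(f_k(u_s)\,D_k\big)[S],
\end{equation}
where
\begin{equation}\label{eq:low}
D_k=\sum_{l\le k,\ \G[l]<\rho}\binom kl\delta^l\,\tU_t^{k-l}-\Gamma\Pi\tU_s^{k}.
\end{equation}
The first sum in \eqref{eq:Zsharp} lies in $\cO_c(S,\rho)$, by \eqref{eq:step1} and Lemma \ref{lem:rules}(i) and (ii). The index $k=0$ contributes to it only when $S=\one$, that is, when $\rho=\gamma$.

\emph{Step 3: interpolation.} It remains to show that $D_k[T]\in\cO_0(T,\rho)$ for each $\{0,\dots,m\}$-forest $T$ with $\G[T]=\G[S]$. Indeed, (i) and (ii) then apply to the second sum in \eqref{eq:Zsharp}.

In \eqref{eq:low}, every term has order below $\rho$. For the first part this follows from Lemma \ref{lem:incr}, and for the second from Lemma \ref{lem:rules}(iii).

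For a second expression, use $\tU_t+\delta=\Gamma\tU_s+E$ and the multiplicativity of $\Gamma$:
\begin{equation}\label{eq:high}
D_k=-\sum_{l\le k,\ \G[l]\ge\rho}\binom kl\delta^l\,\tU_t^{k-l}
+\Big((\Gamma\tU_s+E)^k-(\Gamma\tU_s)^k\Big)+\Gamma\big(\tU_s^{k}-\Pi\tU_s^{k}\big).
\end{equation}
At $T$, the terms of the first part have orders $\G[l]\ge\rho$. Each term of the second part contains a factor $E^{j}[T']$, with $T'$ a subforest of $T$. This factor has order $\gamma-\G[T']\ge\rho$, and the other factors have non-negative orders.

For the third part, decompose each $\tU_s^{j}$ according to the grading. By Lemma \ref{lem:alg}, we obtain products of jets $\Gamma A_i$, where the $A_i$ are homogeneous and their gradings add up to at least $\gamma$. We apply Lemma \ref{lem:rules}(iii) to each factor separately, so that no expectation of the product is taken. At $T$, the product has order at least $\gamma-\G[T]=\rho$.

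Lemma \ref{lem:rules}(v), applied to \eqref{eq:low} and \eqref{eq:high}, completes the proof.\qed

\subsubsection{Proof of Theorem \ref{thm:conv}}

Theorem \ref{thm:main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume (iii), so that $\pi=0$. We may take $d=2e$, by setting the other components of the signal to zero.

\emph{Step 1: test signals.} A path $w$ of bounded variation in $\cV$ is a random path in $\bR^{2e}$ whose first $e$ components are deterministic. Its lift is defined by
\[
\rw_{s,t}[\lfloor T\rfloor_i]=\int_s^t\rw_{s,t'}[T]\,dw^i_{t'}(\omega_0).
\]
The lift of a concatenation is the convolution of the lifts, and a path followed by its reversal has trivial lift. Let $\sg(v)$ be the lift of the straight segment with increment $v$. Then $\sg(v)[T]$ is a constant times a product of components of $v$, one for each vertex.

Fix a sequence $(b_i)$ in the unit ball of $\cV$, dense in that ball for convergence in probability, in which each term occurs infinitely often. Put $\varepsilon_i=2^{-i\alpha}$. Let $u,u'$ satisfy $0<h=\fd(u,u')\le1$, and set
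\[
\delta=\chi(u'-u),\qquad g=u'-u-\delta=(0,g_1),\qquad t_*=h/2 .
\]
For the indices $i$ with $2^{-i}\le h/4$, define $w$ as follows.
\begin{itemize}
\item During $[2^{-i-1},2^{-i}]$, it makes three excursions from $0$, and retraces each of them. They follow the segment $\varepsilon_ib_i$, the segment $\varepsilon_i(\delta+b_i)$, and the broken line $\varepsilon_i\delta$ followed by $\varepsilon_ib_i$.
\item During $[h/4,t_*]$, it moves linearly from $0$ to $\delta$.
\item During $t_*+[2^{-i-1},2^{-i}]$, it makes the excursion $\varepsilon_ib_i$ from $\delta$ and retraces it.
\end{itemize}
Within each dyadic interval the straight pieces take equal times. Elsewhere $w$ is constant.

The speed of the excursions is at most $Ct^{\alpha-1}$ near $0$ and $C(t-t_*)^{\alpha-1}$ near $t_*$. So the variation of $w(\omega)$ on $[s,t]$ is at most $C(1+h^{-\alpha}|\delta(\omega)|)|t-s|^\alpha$. Since $\|\delta\|_{L^{r/\alpha}}\le Ch^\alpha$, H\"older's inequality gives $\|\rw\|\le C$.

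Let $\varphi$ increase linearly from $0$ to $1$ on $[h/4,t_*]$ and be constant elsewhere. Define $\bX,\bY$ by the traces $(x_t,y_t)=u+w_t+\varphi(t)g$. Their coefficients on the tagged single vertices are the unit vectors selecting the components of $w$, and their other coefficients vanish. The only non-zero remainder is $\bY^\sharp_{s,t}[\one]=(\varphi(t)-\varphi(s))g_1$. Since $\gamma\le1$ and $\|g_1\|_{L^{r/\gamma}}\le h^\gamma$, we get $\|\bX\|_0,\|\bY\|_0\le C$.

\emph{Step 2: construction of the kernels.} Let $\bZ$ be given by (iii), with a bound $M'$ that is independent of $u,u'$. Put $\bar\bZ=\rE_0\bZ$. The trace of $\bZ$ is deterministic, so $\bar\bZ$ has the same trace. By Lemma \ref{lem:alg} and $\alpha=\beta$,
\begin{equation}\label{eq:bar}
\|\bar\bZ_t[T]\|_{(c)}\le CM'\quad(T\ne\one),\qquad
\|\bar\bZ^\sharp_{s,t}[T]\|_{(c+\rho/r)}\le CM'|t-s|^\rho\quad(\rho=\gamma-\G[T]).
\end{equation}
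For any $\emptyset$-jet $A$ with integrable coefficients, $v\mapsto\langle A,\sg(v)\rangle$ is a Lions polynomial. Its kernel of index $k$ is a fixed symmetrised linear combination of partial expectations of the $A[T]$ with $\G[T]=\G[k]$.

Let $P=\langle\bar\bZ_0,\sg(\cdot)\rangle$ and $P'=\langle\bar\bZ_{t_*},\sg(\cdot)\rangle$. Completed excursions have trivial lift. Evaluating \eqref{eq:bar} for $T=\one$ at the tips of the excursions, we find
\[
f(u+\varepsilon_ib_i)=P(\varepsilon_ib_i)+O(\varepsilon_i^{\gamma/\alpha}),\qquad
f(u'+\varepsilon_ib_i)=P'(\varepsilon_ib_i)+O(\varepsilon_i^{\gamma/\alpha}).
\]
A polynomial in $\varepsilon$ of degree below $\gamma/\alpha$ vanishes if it is $O(\varepsilon^{\gamma/\alpha})$ along a sequence tending to zero. By the choice of $(b_i)$ and dominated convergence, these relations determine $P$ from $f$ and $u$ alone. They determine $P'$ from $f$ and $u'$ by the same rule.

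By Lemma \ref{lem:unique}, we may thus define $f_k(u)$ to be the kernels of $P$, and the kernels of $P'$ are then $f_k(u')$. We have $f_0=f$, and \eqref{eq:bar} gives the first bound in \eqref{eq:lip}.

\emph{Step 3: the Taylor estimate.} The second and third excursions in $[2^{-i-1},2^{-i}]$ have the same tip. Hence, for each term $b$ of the sequence, the polynomial
\[
\varepsilon\longmapsto P\big(\varepsilon(\delta+b)\big)-\big\langle\bar\bZ_0,\sg(\varepsilon\delta)*\sg(\varepsilon b)\big\rangle
\]
is $O(\varepsilon^{\gamma/\alpha})$ along a sequence tending to zero, and so it vanishes. Take $\varepsilon=1$. Since $\rw_{0,t_*}=\sg(\delta)$, Lemma \ref{lem:alg} gives
\[
P'(b)-P(\delta+b)=\big\langle\bar\bZ_{t_*}-\Gamma_{0,t_*}\bar\bZ_0,\sg(b)\big\rangle=\big\langle\bar\bZ^\sharp_{0,t_*},\sg(b)\big\rangle .
\]
By density and homogeneity of the terms, this holds for all $b\in\cV$. By \eqref{eq:binom}, the kernel of index $k$ of the left-hand side is $R_k^\rho(u,u')$, with $\rho=\gamma-\G[k]$. Lemma \ref{lem:unique} and \eqref{eq:bar} give $\|R_k^\rho(u,u')\|_{(c+\rho/r)}\le CM'h^\rho$. Thus $\|f\|\le CM'$.\qed

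\subsubsection{Proof of Proposition \ref{prop:opt}}

Take the scalar signal $w_t=\kappa(\omega)t^\alpha$ with its lift by iterated integrals. If $\kappa\in L^q$, the lift satisfies the bounds for $\nu[T]=|T|/q$. Any controlled expansion at time $0$ is a polynomial in $z=t^\alpha$ of degree below $\theta$, with an error at most $\Lambda(\omega_0)z^\theta$.

(i) Choose $\lambda\ge1$ in $L^p\setminus L^{\theta p'}$. Put $\kappa=\lambda^{p/q}$ and $x_t=\lambda^{1-p/q}w_t=\lambda z$. This defines an element of $\cD^{\gamma,p,q}$ with zero remainder. In an expansion of $\sin(\lambda z)$, the polynomial must be the Taylor polynomial. Taking $z=1/\lambda$ gives $\Lambda\ge|\sin1-a|\lambda^\theta$, for a fixed rational number $a$. As $\sin 1$ is irrational, $\Lambda\notin L^{p'}$.

(ii) Choose a non-integer $\vartheta\in(r/\alpha,\theta)$, and let $\bP(\kappa>v)=v^{-\vartheta}$ for $v\ge1$. Then $\kappa\in L^{r/\alpha}$. Let $\phi\ge0$ be smooth, zero on $(-\infty,1]$ and equal to $1$ on $[2,\infty)$. For $z\le1$, a change of variables shows that $\bE[\phi(\kappa z)]$ is a positive multiple of $z^\vartheta$. This is not a polynomial up to $O(z^\theta)$.\qed

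\subsubsection{Proof of Theorem \ref{thm:picard}}

Normalise $f$, and choose $K,L$ so that $\|\rw\|,\|\bX\|_0\le1$. We first show that $\bZ=f(\bX,\bX)$ satisfies $\|\bZ\|_0\le C$ in $\D_r^\gamma$. By Lemma \ref{lem:incr}, Steps 2 and 3 of the proof of Theorem \ref{thm:main} apply unchanged, so only \eqref{eq:step1} needs to be checked.

Use \eqref{eq:split}, with $g=u_t-u_s-\delta$, and Lemma \ref{lem:smooth}. By Lemma \ref{lem:incr}, $N\in\cO_0(\one,1)$. The indicators in part (b) are bounded by $|\delta^j|^{\rho/\alpha_j}\in\cO_0(\one,\rho)$. Finally, $\|g_1\|_{L^1}\le C(L|t-s|)^{\gamma'}$, so that $\min(1,\|g_1\|_{L^1})^{\rho/\gamma}\le C(L|t-s|)^\rho$. This proves \eqref{eq:step1} with $c=0$.

The integral is constructed as in \cite[Theorem 4.7]{DS22}. Let $\lfloor\bZ\rfloor$ be the jet equal to the $i$-th column of $\bZ[S]$ at $\lfloor S\rfloor_i$, and zero on the other forests. Put $\Xi_{s,t}=\langle\lfloor\bZ_s\rfloor,\rw_{s,t}\rangle$. A non-empty trunk of a tree contains its root, so
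\[
\Gamma_{s,t}\lfloor\bZ_s\rfloor=\Xi_{s,t}+\lfloor\Gamma_{s,t}\bZ_s\rfloor .
\]
With Lemma \ref{lem:alg} this gives
\[
\Xi_{s,t'}-\Xi_{s,t}-\Xi_{t,t'}=-\big\langle\lfloor\bZ^\sharp_{s,t}\rfloor,\rw_{t,t'}\big\rangle .
\]
Each product $\bZ^\sharp[S]\,\rw[\lfloor S\rfloor_i]$ has reciprocal exponent $\gamma/r+1/q\le\gamma'/r\le1$. So the right-hand side is bounded by $\Lambda|t'-s|^{\gamma'}$, with $\|\Lambda\|_{(\gamma'/r)}\le CL^{\gamma'}$. As $\gamma'>1$, the sewing lemma \cite[Lemma 4.2]{FH20} gives a path $\iota$ with $\iota_0=\xi$ and $|\iota_t-\iota_s-\Xi_{s,t}|\le C\Lambda|t-s|^{\gamma'}$.

The image of $\bX$ is $\bI_t=\iota_t+\lfloor\bZ_t\rfloor$. We have just bounded $\bI^\sharp[\one]$. At $\lfloor S\rfloor_i$, its coefficient and remainder are those of $\bZ$ at $S$, and $\gamma'-\G[\lfloor S\rfloor_i]=\gamma-\G[S]$. Moreover $\pi[S]\le\pi[\lfloor S\rfloor_i]$, because $1/q\le\alpha/r$, and $\bZ[\one]$ is bounded. Hence $\|\bI\|_0\le C$ in $\D_r^{\gamma'}$.\qed

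\section{Stability of random controlled rough paths}\label{sec:stab}

\subsection{Stability of composition}

Let $C_b^{\gamma,1}$ consist of the functions $f$ for which $\nabla_xf$ and $\partial_\mu f$ are bounded and satisfy the conditions defining $C_b^\gamma$. Here the extra variable of $\partial_\mu f$ counts as a free variable, and the norm is again the largest of the bounds. This class contains the class $C_b^{n+1,(n+1)}$ of \cite[Theorem 5.6]{DS22}. It is contained in $C_b^\gamma$, and all the $\partial_kf$ with $\G[k]<\gamma$ are Lipschitz.

Consider two triples $(\rw,\bX,\bY)$ and $(\hat\rw,\hat\bX,\hat\bY)$ on the same probability space. Triples on different spaces are reduced to this case by fixing one coupling. Set
\begin{align*}
\|\bU;\hat\bU\|_c&=\max_T\Big(|\bU[T]-\hat\bU[T]|_{c;T,0}\ \vee\ |\bU^\sharp[T]-\hat\bU^\sharp[T]|_{c;T,\gamma-\G[T]}\Big),\\
\|\rw;\hat\rw\|_c&=\max_\tau\ \max_{T\in\{\tau,\cE[\tau]\}}(K/L)^{\G[T]}\,\|\rw[T]-\hat\rw[T]\|_{c+\nu[T],\G[T]} .
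\end{align*}
The first maximum includes $T=\one$.

\begin{theorem}\label{thm:stab}
Assume \eqref{eq:standing} and \eqref{eq:nu}, and let $f\in C_b^{\gamma,1}$. Suppose that the two rough paths, and the four controlled paths in $\D_r^\gamma$, have norms at most $1$. Then
\[
\|f(\bX,\bY);f(\hat\bX,\hat\bY)\|_c\le C\|f\|_{C_b^{\gamma,1}}\Big(\|\rw;\hat\rw\|_c+\|\bX;\hat\bX\|_c+\|\bY;\hat\bY\|_c\Big).
\]
\end{theorem}

\begin{remark}\rm
For data in the spaces of \cite{DS22} with exponent $p\ge\gamma/\alpha+1$, take $r=\alpha p$ and $c=1/p$. The difference of the images then has exponent $p/(\gamma/\alpha+1)\ge p/(n+2)$.

The additional derivative cannot be dropped in the setting of Theorem \ref{thm:conv}. Take $c=0$ and let $\hat\bX$ be a translate of $\bX$. A Lipschitz estimate makes the difference quotients of $f$ in $x$ act with a uniform bound. The proof of Theorem \ref{thm:conv} then shows that they are bounded in $\Lip^\gamma_{r,0}$.
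\end{remark}

\subsection{Proof of Theorem \ref{thm:stab}}

Normalise $f$, and let $\varepsilon>0$ bound the three distances. We say that a quantity $A$ is \emph{stable of order $\rho$ at $T$} if $A,\hat A\in\cO_0(T,\rho)$ and $A-\hat A\in\varepsilon\,\cO_c(T,\rho)$.

The difference of two products is a sum of products, each containing exactly one difference. So the product rule and parts (ii)--(iv) of Lemma \ref{lem:rules} hold for stable quantities, with the same conditions on $c$. Suppose we know that $\delta^j$, $E^j[T]$, $f_k(u_t)$ for $k\neq0$, and $R_k^\rho$ are stable of the orders found in Lemma \ref{lem:incr} and \eqref{eq:step1}. Then so is every term of \eqref{eq:low} and \eqref{eq:high}. Lemma \ref{lem:rules}(v) applies to $D_k[T]-\hat D_k[T]$, and the theorem follows from \eqref{eq:Z} and \eqref{eq:Zsharp}. We check these four facts.

\emph{The increments.} The difference $\varepsilon^{-1}(\Delta^j-\hat\Delta^j)$ lies in $\cO_c(\one,0)$, and it is also a sum of terms of orders at least $\alpha_j$. Since $\chi$ is $1$-Lipschitz, (v) gives
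\begin{equation}\label{eq:ddelta}
\delta^j-\hat\delta^j\in\varepsilon\,\cO_c(\one,\rho),\qquad0\le\rho\le\alpha_j .
\end{equation}
Put $g^j=\Delta^j-\delta^j$. The difference $g^j-\hat g^j$ vanishes unless $|\delta^j|=1$ or $|\hat\delta^j|=1$. Therefore
\begin{equation}\label{eq:dg}
|g^j-\hat g^j|\le2|\Delta^j-\hat\Delta^j|\,\big(|\delta^j|+|\hat\delta^j|\big)^{\rho/\alpha_j}\in\varepsilon\,\cO_c(\one,\rho),\qquad0\le\rho\le\gamma .
\end{equation}
Applying (v) to the differences of \eqref{eq:E} and of \eqref{eq:E2} now shows that $E^j[T]$ is stable of order $\gamma-\G[T]$.

\emph{The kernels.} The derivatives of $f$ are Lipschitz and $\|y_t-\hat y_t\|_{L^1}\le\varepsilon$. Hence $f_k(u_t)-f_k(\hat u_t)\in\varepsilon\,\cO_c(\one,0)$, including for $k=0$.

\emph{The Taylor remainders.} Write $Q_k^\rho=R_k^\rho(u_s,u_s+\delta)$ and $B_k=f_k(u_t)-f_k(u_t-g)$, so that $R_k^\rho=Q_k^\rho+B_k$ by \eqref{eq:split}. For $\rho\le0$, let $Q_k^\rho=f_k(u_s+\delta)$. Interpolate $u_s,u_t,\delta,g$ linearly between their two values, with parameter $\lambda$, and denote the velocities by dots. Differentiating \eqref{eq:R} and the definition of $B_k$ gives
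\begin{align*}
\frac{d}{d\lambda}Q_k^\rho&=\sum_{|l|=1}\bE'\Big[Q^\rho_{k+l}\,\dot u_s^{\,l}+Q_{k+l}^{\rho-\G[l]}\,\dot\delta^{\,l}\Big],\\
\frac{d}{d\lambda}B_k&=\sum_{|l|=1}\bE'\Big[B_{k+l}\,\dot u_t^{\,l}+f_{k+l}(u_t-g)\,\dot g^{\,l}\Big].
\end{align*}
The sums run over the increments that consist of a single derivative.

Each $f_{k+l}$ is a derivative of grading $\G[k]$ of a component of $\nabla_xf$ or $\partial_\mu f$. The proof of Lemma \ref{lem:smooth} therefore applies to it for all $0<\rho\le\gamma-\G[k]$. The interpolated $N$ is at most $C(N+\hat N)\in\cO_0(\one,1)$. The indicators in part (b) are at most $(|\delta^j|+|\hat\delta^j|)^{\rho/\alpha_j}$, and $\|g_1\|_{L^1}\le C(L|t-s|)^\gamma$. Uniformly in $\lambda$, we obtain
\[
Q^\rho_{k+l},\ B_{k+l}\in\cO_0(\one,\rho),\qquad Q_{k+l}^{\rho-\G[l]}\in\cO_0\big(\one,\max(\rho-\G[l],0)\big).
\]
The velocities $\dot u_s,\dot u_t$ lie in $\varepsilon\,\cO_c(\one,0)$. For $\dot\delta$ we use \eqref{eq:ddelta} with order $\min(\rho,\G[l])$, and for $\dot g$ we use \eqref{eq:dg} with order $\rho$. Since $c+\rho/r\le1$, we may take the expectations and integrate in $\lambda$. This gives $R_k^\rho-\hat R_k^\rho\in\varepsilon\,\cO_c(\one,\rho)$ and completes the proof.\qed

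\end{document}
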